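\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{example}[subsection]{Example}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\cA{\mathcal A}\newcommand\cD{\mathcal D}\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}\newcommand\cI{\mathcal I}\newcommand\cN{\mathcal N}
\newcommand\cW{\mathcal W}\newcommand\cX{\mathcal X}\newcommand\cZ{\mathcal Z}
\newcommand\oh{\mathcal O}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}\newcommand\fe{\mathfrak e}\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}\newcommand\fp{\mathfrak p}\newcommand\fq{\mathfrak q}
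\newcommand\fu{\mathfrak u}
\renewcommand\AA{\mathbb A}\newcommand\GG{\mathbb G}\newcommand\PP{\mathbb P}\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Ext}{Ext}
\newcommand\wh{\widehat}

\begin{document}

\title{Finiteness theorems for good moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a good moduli space inherits the properties of being of finite type and of finite presentation over an arbitrary base, and that a noetherian Artin stack is of finite type over its good moduli space. The stabilizers need not be affine and the diagonal need not be separated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Good moduli spaces were introduced by Alper in \cite{good}. A quasi-compact and quasi-separated morphism $\phi:\cX\to Y$ from an Artin stack to an algebraic space is a \emph{good moduli space} if $\phi_*$ is exact on quasi-coherent sheaves and $\oh_Y=\phi_*\oh_\cX$. The definition puts no affineness condition on the stabilizers, and so it covers quotients by non-affine group schemes.

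Three of the six main properties established in \cite{good} carry a noetherian hypothesis. For universality among maps to algebraic spaces, this hypothesis was removed by Alper, Hall and Rydh (\cite[Theorem 3.12]{ahr2}). For the descent of vector bundles, it was removed by Rydh (\cite[Theorem B]{rydh-luna}). The remaining property is the analogue of Hilbert's finiteness theorem: if $\cX$ is of finite type over an excellent scheme $S$, then so is $Y$ (\cite[Theorem 4.16(xi)]{good}). Its proof rests on work of Fogarty \cite{fogarty}. Alper later extended the result to noetherian $S$ (\cite[Theorem 6.3.3]{adequate}); compare Hashimoto's theorem on pure subalgebras \cite{hashimoto}.

Further progress has required $\phi$ to have affine diagonal. Alper, Hall and Rydh showed that $Y$ is of finite presentation if $\cX$ is of finite presentation with affine stabilizers and separated diagonal (\cite[Theorem 6.1]{ahr2}); these hypotheses force $\phi$ to have affine diagonal. Rydh developed noetherian approximation for good moduli spaces with affine diagonal (\cite{rydh-abs}), and Hall and Li obtained a finite type variant of \cite[Theorem 6.1]{ahr2} in the course of proving \cite[Theorem 1.3]{hall-li}. In another direction, a noetherian stack is of finite type over its good moduli space provided that $\phi$ has affine diagonal (\cite[Theorem A.1]{ahr1}, which generalizes results of Goto--Yamagishi and Gabber).

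\subsection{Finiteness properties of good moduli spaces}
We show that these results hold for every good moduli space.

\begin{mainthm}
Let $S$ be any scheme and let $\phi:\cX\to Y$ be a good moduli space over $S$.
\begin{enumerate}[\upshape(1)]
\item If $\cX\to S$ is of finite type (resp.\ of finite presentation), then so are $Y\to S$ and $\phi$.
\item If $\phi$ is of finite type (resp.\ of finite presentation), then $\phi_*$ preserves quasi-coherent modules and algebras of finite type (resp.\ of finite presentation).
\item If $\cX$ is locally noetherian, then $\phi$ is of finite type.
\end{enumerate}
\end{mainthm}

Together with \cite[Theorem 4.16(x)]{good}, part (3) says that $\cX$ is locally noetherian if and only if $Y$ is locally noetherian and $\phi$ is of finite type.

\subsection{Outline of results in paper}
The earlier methods are not available in this generality. A stack with a good moduli space need not be \'etale-locally a quotient of an affine scheme by $\GL_n$ (Example \ref{ex-neron}). The theorem on pure subalgebras is false over non-noetherian rings (Example \ref{ex-pure}). Finally, a smooth morphism from an affine scheme to $\cX$ need not be affine, as it is in the proof of \cite[Theorem A.1]{ahr1}.

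In section \ref{s-closed}, we prove that universal closedness descends through limits. This gives noetherian models of $\cX$ which are universally closed, although they need not have good moduli spaces. In section \ref{s-finite}, we use these models to prove Nakayama's lemma for $\Gamma(\cX,\cF)$ before this module is known to be finite. A deformation to the normal cone then shows that generation at a prime spreads to a constructible set. This proves (1) and (2); see Theorem \ref{thm-base}.

Part (3) is Theorem \ref{thm-noeth}. After a modification, $\cX$ is the union of an open gerbe and a closed substack, both of finite type. We use a Taylor expansion along the groupoid of $\cX$ to show that the two pieces are glued algebraically. This step is similar in spirit to the fact that invariant valuations on a homogeneous space are geometric (\cite{luna-vust}).

\subsection{Summary}
The contribution of this paper is the removal of all hypotheses on the base, the stabilizers and the separatedness of the diagonal from the finiteness theorems for good moduli spaces. The exactness of $\phi_*$ cannot be weakened to adequacy in the sense of \cite{adequate}: part (1) fails for coarse moduli spaces of wild Deligne--Mumford stacks (Example \ref{ex-wild}). Corollary \ref{cor-integral} gives a substitute in that setting. We do not treat higher direct images, and we do not claim that $\phi$ descends to a good moduli space over a noetherian base.

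\section{Notation}

Artin stacks are algebraic stacks in the sense of \cite{stacks}. All schemes, algebraic spaces and stacks are assumed quasi-separated, and all sheaves are quasi-coherent. A stack $\cX$ is \emph{cohomologically affine} if it is quasi-compact and $\Gamma(\cX,-)$ is exact. We write $\Gamma(\cF)$ for $\Gamma(\cX,\cF)$ when $\cX$ is clear.

A \emph{presentation} of a quasi-compact stack $\cX$ consists of a smooth surjection $U=\Spec B\to\cX$ and an \'etale surjection $\Spec B'\to U\times_\cX U$. We denote the two resulting smooth homomorphisms by $s,t:B\to B'$. Computing with a presentation shows that $\Gamma$ commutes with filtered colimits and flat base change.

\subsection{Cohomologically affine stacks}
The next lemma collects facts from \cite[Sections 3--4]{good}. We recall why they need no hypothesis on the diagonal.

\begin{lem}\label{basic}
Let $\cX$ be a quasi-compact stack over a ring $R$, let $A=\Gamma(\oh_\cX)$ and let $\phi:\cX\to\Spec A$ be the natural map. In (i)--(iii), suppose that $\cX$ is cohomologically affine.
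\begin{enumerate}[\upshape(i)]
\item We have $\Gamma(\cF)\otimes_RQ=\Gamma(\cF\otimes_RQ)$ for every $R$-module $Q$. A stack which is affine over $\cX$ is cohomologically affine.
\item The morphism $\phi$ is surjective and universally closed. The closed substack $V(\cI)$ has good moduli space $\Spec A/\Gamma(\cI)$, and $\Gamma(\cI_1+\cI_2)=\Gamma(\cI_1)+\Gamma(\cI_2)$. Hence $\phi(\cZ_1\cap\cZ_2)=\phi(\cZ_1)\cap\phi(\cZ_2)$ for closed substacks $\cZ_i$, and each fiber of $\phi$ has a unique closed point.
\item If $\cX$ is noetherian and $\cF$ is coherent, then $\Gamma(\cF)$ is a noetherian $A$-module. In particular, $A$ is noetherian.
\item The stack $\cX$ is cohomologically affine if $\cX\otimes_RR'$ is so for a faithfully flat $R$-algebra $R'$, or if $V(\cI)$ is so for an ideal with $\cI^n=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from a free presentation of $Q$ and the exactness of push-forward along affine morphisms. By (i), the fibers of $\phi$ are non-empty. Applying this to closed substacks of base changes, and using the exactness of $\Gamma$, gives (ii). For (iii), a submodule $M\subseteq\Gamma(\cF)$ is the module of sections of the image of $M\otimes_A\oh_\cX\to\cF$. The first case of (iv) is flat base change. For the second, $\Gamma$ is exact if and only if $\Ext^1(\oh_\cX,\cF)=0$ for all $\cF$, and by filtering $\cF$ we may assume $\cI\cF=0$. An extension of $\oh_\cX$ by $\cF$ is then pulled back from its restriction to $V(\cI)$, which splits.
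\end{proof}

\begin{lem}\label{krull}
Let $\cX$ be a noetherian stack and $\cI$ an ideal such that every non-empty closed substack meets $V(\cI)$. If $\cF$ is coherent, then a section or subsheaf of $\cF$ contained in $\cI^n\cF$ for all $n$ is zero.
\end{lem}

\begin{proof}
By Krull's intersection theorem, its support is a closed subset disjoint from $V(\cI)$.
\end{proof}

\begin{lem}\label{field}
Let $\cX$ be cohomologically affine, of finite type and universally closed over a field $K$. Then $\Gamma(\cF)$ is finite dimensional for every coherent sheaf $\cF$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $A=\Gamma(\oh_\cX)$ is noetherian and $\Spec A\to\Spec K$ is universally closed. Thus $A$ is integral over $K$, hence artinian. Its residue fields embed into residue fields of a presentation, so they are finite over $K$. Therefore $A$ is finite over $K$, and Lemma \ref{basic}(iii) applies.
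\end{proof}

\section{Universally closed morphisms}\label{s-closed}

\begin{defn}
Let $R=\varinjlim R_\lambda$ be a directed colimit of rings with least index $0$. An \emph{approximation} of a stack $\cX$ over $R$ consists of a stack $\cX_0$ of finite presentation over $R_0$ and closed substacks $\cX_\lambda\subseteq\cX_0\otimes_{R_0} R_\lambda$ such that $\cX_\mu\subseteq\cX_\lambda\otimes_{R_\lambda} R_\mu$ for $\mu\ge\lambda$ and $\cX=\bigcap_\lambda\cX_\lambda\otimes_{R_\lambda} R$.
\end{defn}

A presentation $\Spec B_0\to\cX_0$ pulls back to presentations $\Spec B_\lambda\to\cX_\lambda$ and $\Spec B\to\cX$, and $B=\varinjlim B_\lambda$.

\begin{lem}\label{approx}
Let $\cX$ be of finite type over $R$ and let $\cF$ be of finite type. There exist an approximation of $\cX$ over finitely generated subrings $R_\lambda\subseteq R$, and coherent sheaves $\cF_\lambda$ on $\cX_\lambda$ with compatible surjections $\cF_\lambda\otimes_{R_\lambda} R_\mu\to\cF_\mu$ and colimit $\cF$. Moreover:
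\begin{enumerate}[\upshape(i)]
\item $\Gamma(\cX,\cF)=\varinjlim\Gamma(\cX_\lambda,\cF_\lambda)$.
\item If $k$ is a field over $R$, then $\cX_\lambda\otimes k=\cX\otimes k$ and $\cF_\lambda\otimes k=\cF\otimes k$ for large $\lambda$.
\item If $\cX$ and $\cF$ are of finite presentation, we may take $\cX_\lambda=\cX_0\otimes R_\lambda$ and $\cF_\lambda=\cF_0\otimes R_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Corollaries C and B]{rydh-abs}, $\cX$ is a closed substack of a stack $\cX'$ of finite presentation over $R$, and $\cF$ is a quotient of a finitely presented sheaf $\cF'$ on $\cX'$. Standard limit arguments (\cite[Appendix B]{rydh-approx}) descend these to $\cX'_0$ and $\cF'_0$ over a finitely generated subring. Let $\cX_\lambda$ be the scheme-theoretic image of $\cX\to\cX'_0\otimes R_\lambda$, and let $\cF_\lambda$ be the image of $\cF'_0\otimes R_\lambda$ in the push-forward of $\cF$. For (iii), descend $\cX$ and $\cF$ directly instead. Part (i) holds because $\Gamma(\cX_0,-)$ commutes with filtered colimits, and (ii) holds because $\cX_0\otimes k$ is noetherian.
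\end{proof}

\begin{prop}\label{closed-limit}
Let $(\cX_\lambda)$ be an approximation of $\cX$. If $\cX\to\Spec R$ is universally closed, then so is $\cX_\lambda\to\Spec R_\lambda$ for all large $\lambda$.
\end{prop}

\begin{proof}
A quasi-compact and quasi-separated morphism of stacks is universally closed if and only if it satisfies the existence part of the valuative criterion, where extensions of the valuation ring are allowed (\cite[Tags 0CLW, 0CLX]{stacks}). If the conclusion holds for one index, it holds for all larger ones. Suppose that it holds for none. Fix a presentation $(B_0,B'_0)$ of $\cX_0$.

For each $\lambda$, there are a valuation ring $V_\lambda$ over $R_\lambda$ with algebraically closed fraction field $K_\lambda$ and an $R_\lambda$-homomorphism $u_\lambda:B_\lambda\to K_\lambda$ whose image in $\cX_\lambda(K_\lambda)$ does not extend over $V_\lambda$. In particular, $V_\lambda\ne K_\lambda$. Choose an ultrafilter containing all the sets $\{\mu:\mu\ge\lambda\}$ and let $V\subsetneq K$ be the ultraproduct. Then $K$ is algebraically closed, $V$ is a valuation ring over $R$, and the $u_\lambda$ define $u:B\to K$.

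Since $\cX$ is universally closed, the image of $u$ in $\cX(K)$ extends over an extension $V'\subseteq K'$ of $V\subseteq K$. We may take $K'$ algebraically closed, so that $V'$ is strictly henselian. Lifting to the presentation, we obtain $R_0$-homomorphisms
\[
v:B_0\to V',\qquad w:B'_0\to K',\qquad\text{with}\quad w\circ s=u|_{B_0},\quad w\circ t=v.
\]
As $B_0$ and $B'_0$ are finitely presented over $R_0$, the pair $(v,w)$ is a solution of a finite system of polynomial equations over $K$ in which some unknowns are required to lie in the valuation ring. The theory of algebraically closed non-trivially valued fields is model complete (\cite{robinson}), so the system has a solution in $(K,V)$. By \L o\'s's theorem, the corresponding system has a solution in some $(K_\lambda,V_\lambda)$. The image of $u_\lambda$ thus extends to a $V_\lambda$-point of $\cX_0\otimes R_\lambda$. This point factors through the closed substack $\cX_\lambda$ because its generic point does, which is a contradiction.
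\end{proof}

\begin{cor}\label{cor-integral}
Let $\cX$ be of finite type over $R$ and let $\cX\to\Spec A$ be a universally closed $R$-morphism. Then $\cX\to\Spec A'$ is universally closed for some finitely generated $R$-subalgebra $A'\subseteq A$. If $\cX\to\Spec A$ is also surjective (for instance, an adequate moduli space), then $A$ is integral over $A'$.
\end{cor}

\begin{proof}
Choose an approximation of $\cX$ over subrings $A_\lambda\subseteq A$ as in Lemma \ref{approx}. Take $\lambda$ so large that $\cX_\lambda\to\Spec A_\lambda$ is universally closed and the image of $B_\lambda$ generates $B$ over $R$. Let $A'$ be the $R$-subalgebra generated by $A_\lambda$. Then $\cX\to\cX_\lambda\otimes_{A_\lambda}A'$ is a closed immersion, which proves the first claim. In the surjective case, $\Spec A\to\Spec A'$ is affine and universally closed, hence integral.
\end{proof}

\section{Finiteness over an arbitrary base}\label{s-finite}

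We begin with three results over a noetherian base. In each of them, only one fiber is assumed to be cohomologically affine.

\begin{lem}\label{nakayama}
Let $(R,\fm)$ be a noetherian local ring. Let $\cX\to\Spec R$ be of finite type and universally closed, with cohomologically affine closed fiber. Let $\cF$ be coherent and suppose that $m_1,\dots,m_r\in\Gamma(\cF)$ span $\Gamma(\cF/\fm\cF)$. Then the $m_i$ generate $\Gamma(\cF)$, and $\Gamma(\cF)\otimes_R Q=\Gamma(\cF\otimes_R Q)$ for every $R$-module $Q$ killed by a power of $\fm$.
\end{lem}

\begin{proof}
By flat base change we may assume that $R$ is complete. Set $M_j=\Gamma(\cF/\fm^j\cF)$. The stacks $\cX\otimes R/\fm^j$ are cohomologically affine, so $M_{j+1}/\fm^jM_{j+1}=M_j$. It follows that $M=\varprojlim M_j$ is generated by the $m_i$ and that $M/\fm^jM=M_j$. In particular, $\Gamma(\cF)\to M$ is surjective. It is injective by Lemma \ref{krull}, since every non-empty closed substack meets the closed fiber. If $\fm^jQ=0$, then $\Gamma(\cF)\otimes Q=M_j\otimes Q=\Gamma(\cF\otimes Q)$.
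\end{proof}

\begin{lem}\label{BG}
Let $(R,\fm)$ be a noetherian local ring and let $G$ be a group algebraic space of finite type over $R$. Suppose that there is an \'etale surjection $\Spec C\to G$ with $C$ a free $R$-module. If the closed fiber of $BG$ is cohomologically affine, then so is $BG$.
\end{lem}

\begin{proof}
We may assume that $R$ is complete. A coherent sheaf on $BG$ is a finite $R$-module $P$ with an action of $G$, and $P^G$ is the kernel of a linear map $P\to P\otimes C$. Since $P\otimes C$ is $\fm$-adically separated, $P^G=\varprojlim(P/\fm^jP)^G$. If $P\to P'$ is surjective, then the maps $(P/\fm^jP)^G\to(P'/\fm^jP')^G$ are surjective by Lemma \ref{basic}(iv). Their kernels have finite length, so $P^G\to P'^G$ is surjective. This suffices, since every sheaf on $BG$ is the union of its coherent subsheaves.
\end{proof}

\begin{prop}\label{generic}
Let $R$ be a noetherian domain with fraction field $K$. Let $\cX$ be of finite type over $R$ with $\cX_K$ cohomologically affine and universally closed over $K$. Let $\cF$ be coherent and suppose that $m_1,\dots,m_r\in\Gamma(\cF)$ span $\Gamma(\cX_K,\cF_K)$. Then there is $0\ne f\in R$ with the following property. For every field $k$ over $R_f$, every cohomologically affine closed substack $\cX'\subseteq\cX_k$ and every quotient $\cF'$ of $\cF|_{\cX'}$, the $m_i$ span $\Gamma(\cX',\cF')$.
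\end{prop}

\begin{proof}
We are free to invert a non-zero element of $R$, which we call shrinking. Since the conclusion can be checked after extending $k$, we may also replace $R$ by a finite extension domain.

By Lemmas \ref{field} and \ref{basic}(ii), $\cX_{\overline K}$ has finitely many closed points. After a finite extension and shrinking, they are given by sections over $R$ with flat stabilizers $G_j$, and $\cZ=\bigsqcup_jBG_j\to\cX$ is a closed immersion. Let $\cI$ be its ideal. By Lemmas \ref{krull} and \ref{field}, there is an integer $N$ with
\[
\Gamma(\cX_K,\cI^N_K)=0,\qquad\Gamma(\cX_K,\cI^N\cF_K)=0.
\]
We claim that the following hold after shrinking.
\begin{enumerate}[\upshape(a)]
\item Each $G_j$ has an affine \'etale cover whose coordinate ring is free over $R$.
\item The $m_i$ generate $\Gamma(\cF/\cI^n\cF)$ for all $n\ge N$.
\item For every field $k$ over $R$, every non-empty closed substack of $\cX_k$ meets $\cZ_k$.
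\end{enumerate}

Generic freeness gives (a). It also makes all the sheaves $\cI^n\cF/\cI^{n+1}\cF$ torsion-free over $R$. For $n\ge N$ these sheaves have no non-zero sections over $K$, by exactness, and hence none over $R$. Thus $\Gamma(\cF/\cI^n\cF)\to\Gamma(\cF/\cI^N\cF)$ is injective. The target is a finite $R$-module, because the sections of a coherent sheaf on $BG_j$ form one. It is generated by the $m_i$ over $K$, and therefore over $R$ after shrinking. This gives (b).

For (c), consider the deformation to the normal cone
\[
\cD=\Spec_\cX\bigoplus_{n\in\ZZ}\cI^nz^{-n}\longrightarrow\AA^1_R=\Spec R[z],
\]
where $\cI^n=\oh_\cX$ for $n\le0$. The stack $\cD_K$ is cohomologically affine, and its ring of functions is finite over $K[z]$ by the choice of $N$. Hence $\cD_K\to\AA^1_K$ is universally closed. By Proposition \ref{closed-limit}, so is $\cD\to\AA^1_R$ after shrinking. If a closed substack $\cW\subseteq\cX_k$ misses $\cZ_k$, then its preimage in $\cD_k$ is $\cW\times\GG_m$. The image of this preimage in $\AA^1_k$ is closed, so $\cW$ is empty.

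Now let $k$, $\cX'$ and $\cF'$ be given, and localize $R$ at the kernel of $R\to k$. Let $V(\cI')$ be the union of those $BG_j$ for which $BG_{j,k}$ meets $\cX'$. Such a $BG_{j,k}$ is reduced and has one point, so it is a closed substack of $\cX'$ and is cohomologically affine. By Lemmas \ref{BG} and \ref{basic}(iv), each $V(\cI'^n)$ is cohomologically affine. Therefore
\[
\Gamma(\cF/\cI'^n\cF)\otimes_Rk\longrightarrow\Gamma(\cF'/\cI'^n\cF')=\Gamma(\cF'/\cI^n\cF')
\]
is surjective. As $\cF/\cI'^n\cF$ is a direct summand of $\cF/\cI^n\cF$, the target is spanned by the $m_i$ for $n\ge N$. Given $m\in\Gamma(\cF')$, the sets
\[
\textstyle\{c\in k^r: m\equiv\sum c_im_i \bmod\cI^n\cF'\}
\]
form a decreasing sequence of non-empty affine subspaces, so they have a common point $c$. By (c) and Lemma \ref{krull}, $m=\sum c_im_i$.
\end{proof}

\begin{thm}\label{thm-modules}
Let $R$ be any ring. Let $\cX$ be cohomologically affine, of finite type and universally closed over $R$.
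\begin{enumerate}[\upshape(i)]
\item If $\cF$ is of finite type, then $\Gamma(\cF)$ is a finitely generated $R$-module.
\item If $\cX$ and $\cF$ are of finite presentation, then $\Gamma(\cF)$ is a finitely presented $R$-module.
\end{enumerate}
\end{thm}

\noindent\emph{Proof of (i)}:
Set $M=\Gamma(\cF)$. Choose $R_\lambda$, $\cX_\lambda$ and $\cF_\lambda$ as in Lemma \ref{approx} and set $M_\lambda=\Gamma(\cX_\lambda,\cF_\lambda)$. By Proposition \ref{closed-limit}, we may assume that every $\cX_\lambda$ is universally closed over $R_\lambda$. For each prime $\fp$ of $R$, the space $M\otimes k(\fp)=\Gamma(\cF\otimes k(\fp))$ is finite dimensional by Lemma \ref{field}. Given $m_1,\dots,m_r\in M$, let $\Omega$ be the set of primes $\fp$ for which the $m_i$ span $M\otimes k(\fp)$. Since $\Spec R$ is quasi-compact, it suffices to show that $\Omega$ is open and that the $m_i$ generate $M_\fp$ for $\fp\in\Omega$.

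Let $\fp\in\Omega$ and $\fp_\lambda=\fp\cap R_\lambda$. For large $\lambda$, the $m_i$ come from $M_\lambda$ and Lemma \ref{approx}(ii) applies to $k(\fp)$. By flat descent, the fiber of $\cX_\lambda$ at $\fp_\lambda$ is then cohomologically affine, and the $m_i$ span the sections of $\cF_\lambda$ on it. By Lemma \ref{nakayama}, they generate $(M_\lambda)_{\fp_\lambda}$. Passing to the colimit, they generate $M_\fp$. In particular, $\Omega$ is stable under generization.

Fix such a $\lambda$ and apply Proposition \ref{generic} over $R_\lambda/\fp_\lambda$, obtaining an element $f\in R_\lambda\smallsetminus\fp_\lambda$. For each prime $\fq$ of $R$, the stack $\cX\otimes k(\fq)$ is a cohomologically affine closed substack of $\cX_\lambda\otimes k(\fq)$, and $\cF\otimes k(\fq)$ is a quotient of the restriction of $\cF_\lambda$. Hence $\Omega$ contains the constructible set $V(\fp_\lambda R)\cap D(f)$, which contains $\fp$. The complement of $\Omega$ is thus closed in the constructible topology and stable under specialization, so it is closed (\cite[Tag 0903]{stacks}).

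\medskip
\noindent\emph{Proof of (ii)}:
Take the approximation as in Lemma \ref{approx}(iii), and let $m_1,\dots,m_r$ generate $M$. After increasing the least index, the $m_i$ come from $M_0$. Let $P\subseteq M_0$ be the $R_0$-submodule that they generate; it is finitely presented. We show that $P\otimes_{R_0}R\to M$ is bijective at each prime $\fp$ of $R$.

Write $O_\lambda=(R_\lambda)_{\fp_\lambda}$. Lemma \ref{nakayama} now applies over $O_\lambda$ for every $\lambda$. It shows that $P_{\fp_0}=(M_0)_{\fp_0}$ and that $P\otimes_{R_0} O_\lambda\to(M_\lambda)_{\fp_\lambda}$ is a map of finite $O_\lambda$-modules. It also identifies the reduction of this map modulo $\fp_\lambda^j$ with
\[
M_0\otimes_{R_0} Q\longrightarrow\Gamma(\cX_0,\cF_0\otimes_{R_0} Q),\qquad Q=O_\lambda/\fp_\lambda^jO_\lambda.
\]
This reduction is bijective by the same lemma over $O_0$, since $\fp_0^jQ=0$. As $j$ is arbitrary, $P\otimes O_\lambda=(M_\lambda)_{\fp_\lambda}$. Taking the colimit gives $P\otimes R_\fp=M_\fp$. \qed

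\begin{thm}\label{thm-base}
Let $\phi:\cX\to Y$ be a good moduli space over a scheme $S$.
\begin{enumerate}[\upshape(i)]
\item If $\cX\to S$ is of finite type (resp.\ of finite presentation), then so are $Y\to S$ and $\phi$. The same holds with ``locally'' inserted.
\item If $\phi$ is of finite type (resp.\ of finite presentation), then $\phi_*$ preserves modules and algebras of finite type (resp.\ of finite presentation).
\end{enumerate}
\end{thm}

\noindent\emph{Proof of (i)}:
As $\phi$ is surjective, quasi-compactness passes from $\cX\to S$ to $Y\to S$. We may therefore assume $S=\Spec R$ and $Y=\Spec A$. By Corollary \ref{cor-integral}, $\cX$ is universally closed over a finitely generated $R$-subalgebra $A'\subseteq A$. By Theorem \ref{thm-modules}(i), $A=\Gamma(\oh_\cX)$ is a finite $A'$-module, so it is a finitely generated $R$-algebra. If $\cX$ is of finite presentation, choose a surjection $R[x_1,\dots,x_n]\to A$. Then $\cX$ is of finite presentation and universally closed over $R[x_1,\dots,x_n]$. By Theorem \ref{thm-modules}(ii), the kernel of the surjection is finitely generated. The claims about $\phi$ follow by cancellation.

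\medskip
\noindent\emph{Proof of (ii)}:
We may assume that $Y$ is affine. For modules, apply Theorem \ref{thm-modules}. For an algebra $\cA$, apply (i) over $Y$ to the good moduli space $\Spec_\cX\cA\to\Spec\Gamma(\cA)$. \qed

\section{Noetherian stacks}\label{s-noeth}

\subsection{Criteria for finite generation}
The first criterion is known; compare \cite[Section 6.2]{adequate}. The second is a form of formal gluing.

\begin{lem}\label{proper}
Let $A\to B$ be a map of noetherian rings and $P\to\Spec B$ a proper surjective morphism of schemes. If $P$ is of finite type over $A$, then so is $B$.
\end{lem}

\begin{proof}
By Corollary \ref{cor-integral}, $P$ is proper over a finitely generated $A$-subalgebra $B_0\subseteq B$. The image $\overline B$ of $B$ in $\Gamma(P,\oh_P)$ is thus finite over $B_0$. The kernel of $B\to\overline B$ is nilpotent, and the quotients of its successive powers are finite $\overline B$-modules. So $B$ is finite over $B_0$.
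\end{proof}

\begin{lem}\label{glue}
Let $B_0\subseteq B$ be noetherian rings and $J_0\subseteq B_0$ an ideal. Suppose that $B_0\to B/J_0B$ is surjective and that $B_0[1/g]=B[1/g]$ for all $g\in J_0$. Let $\fa$ be the kernel of the surjection $\wh B_0\to\wh B$ of $J_0$-adic completions. If $\fa_\fu=0$ for all $\fu\in V(\fa)\smallsetminus V(J_0)$, then $B$ is a finitely generated $B_0$-algebra.
\end{lem}

\begin{proof}
Suppose first that $J_0=(g)$, with $g$ a non-zero-divisor of $B$. By hypothesis, $\fa[1/g]$ is generated by an idempotent $e\in\wh B_0[1/g]$. Choose $z\in B_0[1/g]$ with $z-e\in g\wh B_0$. The image of $z$ in $\wh B[1/g]$ lies in $g\wh B$, so $z\in gB$. By flatness,
\[
B_0[z]\otimes_{B_0}\wh B_0=\wh B_0[e]=(1-e)\wh B_0\times e\wh B_0,
\]
and the first factor is $\wh B$. Since $1-z\equiv1-e$ modulo $g$, the inclusion
\[
B_0[z,(1-z)^{-1}]\subseteq B[(1-z)^{-1}]
\]
is bijective modulo $g$. It is also bijective after inverting the non-zero-divisor $g$, so it is an equality. Thus $B[(1-z)^{-1}]$ and $B[1/g]$ are finitely generated. As $1-z$ and $g$ generate the unit ideal of $B$, so is $B$.

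In general, Lemma \ref{proper} applies to the disjoint union of $V(J_0B)$ and the blow-up of $J_0B$. It is therefore enough to treat the inclusions $C_0=B_0[J_0/g]\subseteq C=B[J_0/g]$ of subrings of $B[1/g]$, for $g\in J_0$. The map $C_0\to C/gC$ is surjective. The $g$-adic completion of the noetherian ring $C_0\otimes_{B_0}B$ is $\wh C_0/\fa\wh C_0$, and $C_0\otimes_{B_0}B\to C$ is surjective with kernel killed by a power of $g$. Hence $\wh C[1/g]=(\wh C_0/\fa\wh C_0)[1/g]$, and the first case applies.
\end{proof}

\subsection{The generic gerbe}\label{graph}
Let $\cX$ be an integral noetherian stack with good moduli space $\Spec A$, and let $k=\Frac A$. There is a dense open substack $\cX^\circ$ which is a gerbe over an integral affine scheme $T$ (\cite[Tag 06RC]{stacks}). The morphism $\cX^\circ\to T$ is faithfully flat and of finite presentation, and its diagonal is flat. We call the function field $K$ of $T$ the \emph{function field} of $\cX$.

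For $f=(f_1,\dots,f_n)\in K^n$, let $\cX_f\subseteq\cX\times_A\PP^n_A$ be the reduced closure of the graph of $(1:f_1:\dots:f_n)$. Then $\cX_f\to\cX$ is projective, and it is an isomorphism over a dense open substack. By Lemma \ref{basic}(ii), the good moduli space of $\cX_f$ is its image $Y_f\subseteq\PP^n_A$. This is an integral closed subscheme with function field $k(f_1,\dots,f_n)$.

\begin{prop}\label{function-field}
With the notation above:
\begin{enumerate}[\upshape(i)]
\item If $\cX_k$ has only one point, then $\cX[1/\pi]\to\Spec A[1/\pi]$ is a gerbe for some $0\ne\pi\in A$.
\item The field $K$ is finitely generated over $k$.
\item Suppose that $K=k$ and that every closed substack other than $\cX$ is of finite type over $A$. Then we can choose $0\ne\pi\in A$ and $\cX^\circ$ such that $T=\Spec A[1/\pi]$ and one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\cX^\circ=\cX[1/\pi]$;
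\item there is an ideal $0\ne\cI\subseteq\oh_\cX$ with $\Gamma(\cI)=0$ such that $(\oh_\cX/\cI^n)[1/\pi]$ is flat over $A$ for all $n$.
\end{enumerate}
\end{enumerate}
\end{prop}

\noindent\emph{Proof of (i)}:
The image of $\cX\smallsetminus\cX^\circ$ is a proper closed subset of $\Spec A$, so it lies in some $V(\pi)$. Then $\cX[1/\pi]$ is a gerbe over the affine scheme $T[1/\pi]$, whose ring of functions is $\Gamma(\oh_{\cX[1/\pi]})=A[1/\pi]$.

\medskip
\noindent\emph{Proof of (ii)}:
We may assume $A=k$. Let $U=\Spec B\to\cX$ be a presentation and let $\cG\subseteq\cX$ be the reduced closed point. By (i), $\cG$ is of finite type over $k$. Hence so is its preimage $V(\fn)\subseteq U$. The dimensions of the rings $B_b$ with $b\in V(\fn)$ are bounded by an integer $d$, namely $\dim B/\fn$ plus the number of generators of $\fn$.

If $f_1,\dots,f_n$ are algebraically independent, then $\cX_f$ and $\cG\times\PP^n$ both surject onto $\PP^n$. By Lemma \ref{basic}(ii), so does their intersection. Thus $P=U\times_\cX\cX_f$ has a local ring of dimension at least $n$ at a point over $V(\fn)$. Each component of $P$ is birational to a component of $U$, so the dimension inequality (\cite[Theorem 15.5]{matsumura}) gives $n\le d$.

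We may now choose a finite transcendence basis $f$ and replace $\cX$ by the generic fiber of $\cX_f\to Y_f$. Then $K$ is algebraic over $k$. Choose a closed point $b\in V(\fn)$ and a minimal prime $\fp\subseteq b$. The ring $(B/\fp)_b$ is dominated by a valuation ring of its fraction field whose residue field is finitely generated over $k$. Indeed, if it is not a field, we blow up the maximal ideal, localize at a generic point of the exceptional divisor, and apply the Krull--Akizuki theorem. This valuation ring contains the algebraic extension $K$ of $k$. So $K$ embeds in its residue field and is finite over $k$.

\medskip
\noindent\emph{Proof of (iii)}:
If $\cX_k$ has one point, then (i) gives (a). Otherwise, let $V(\cI)\ne\cX$ be the reduced closure of the closed point of $\cX_k$. It dominates $\Spec A$, so $\Gamma(\cI)=0$ and $V(\cI)$ meets every non-empty closed substack. Let $I,J\subseteq B$ be the ideals induced by $V(\cI)$ and $\cX\smallsetminus\cX^\circ$. The algebras $\gr_IB$ and $\gr_I(B/J)$ are finitely generated over $A$. After inverting some $\pi\ne0$, they are flat with fibers of constant dimension. This gives the flatness in (b). We replace $A$ by $A[1/\pi]$ and show that $T=\Spec A$.

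For an ideal $\fc\subseteq A$, the kernel of $\fc\otimes_A\oh_\cX\to\oh_\cX$ lies in $\cI^n(\fc\otimes_A\oh_\cX)$ for all $n$. By Lemma \ref{krull}, $\cX$ is flat over $A$. Hence so is $T$.

Let $C=B\otimes k(\fp)$ for a prime $\fp$ of $A$. By flatness, $\gr_IC$ and $\gr_I(C/JC)$ are the fibers at $\fp$ of the two algebras above. The dimension of $\gr_IC$ is the largest dimension of a local ring of $C$ along $V(I)$ (\cite[Theorem 15.7]{matsumura}), and similarly for $C/JC$. Since $J$ lies in no minimal prime of $B$, we have $\dim\gr_I(C/JC)<\dim\gr_IC$ for $\fp=0$, and hence for all $\fp$. So $JC$ is never nilpotent; that is, $\cX^\circ$ meets every fiber. Thus $T\to\Spec A$ is a faithfully flat birational morphism of integral affine schemes, and therefore an isomorphism. \qed

\begin{prop}\label{core}
Under the hypotheses of Proposition \ref{function-field}(iii), $\cX$ is of finite type over $A$.
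\end{prop}

\begin{proof}
Choose $\pi$ and $\cX^\circ$ as in that proposition, and fix a presentation $(B,B')$. Let $J\subseteq B$ be the ideal induced by the reduced complement of $\cX^\circ$. Both $V(J)$ and $U^\circ=U\smallsetminus V(J)$ are of finite type over $A$. We can thus find a finitely generated $A$-subalgebra $B_0\subseteq B$ and an ideal $J_0\subseteq B_0$ such that $J_0B=J$, the map $B_0\to B/J$ is surjective, and $U^\circ=\Spec B_0\smallsetminus V(J_0)$. We will verify the remaining hypothesis of Lemma \ref{glue}.

For a prime $\fp$ of $A$, the $(J_0+\fp B_0)$-adic completion of $B_0\otimes A_\fp$ is flat over the $J_0$-adic completion of $B_0$. As $\fp$ varies, the spectra of the former rings cover the spectrum of the latter. We may therefore assume that $(A,\fp)$ is local and work with the ideals $N_0=J_0+\fp B_0$ and $N=N_0B$, where we may suppose $N\ne B$. From now on, $\wh B_0$, $\wh B$ and $\wh B'$ denote $N_0$-adic completions and $\wh A$ denotes the $\fp$-adic completion. Let $\fa=\ker(\wh B_0\to\wh B)$. We must show that $\fa_\fu=0$ for every closed point $\fu$ of $\Spec\wh B\smallsetminus V(J)$.

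\medskip
\noindent\emph{Step 1: invariant ideals.}
Call an ideal $\fb\subseteq\wh B$ \emph{invariant} if $s(\fb)\wh B'=t(\fb)\wh B'$. Ideals extended from $\wh A$ or from $\oh_\cX$ are invariant. Since $s,t:\wh B\to\wh B'$ are flat, sums and colon ideals of invariant ideals are invariant. We write $\fb\cap\wh A$ for the preimage of $\fb$ in $\wh A$. We claim that
\begin{equation}\label{nagata}
(\fb+\fb')\cap\wh A=\fb\cap\wh A+\fb'\cap\wh A,\qquad \fq\wh B\cap\wh A=\fq,\qquad I\wh B\cap\wh A=0.
\end{equation}
Here $\fb$ and $\fb'$ are invariant, $\fq\subseteq\wh A$ is any ideal, and the last formula refers to case (b), with $I\subseteq B$ induced by $\cI$.

The ideal $N$ is induced by an ideal $\cN\subsetneq\oh_\cX$. Set $\fn_n=\Gamma(\cN^n)$, so that $\fp^n\subseteq\fn_n\subseteq\fp$ for $n\ge1$. As in the proof of formal functions for good moduli spaces (\cite{local}, \cite{ahr2}), we apply Lemma \ref{basic}(iii) to $\Spec_\cX\bigoplus\cN^n$. It shows that the graded ring $\bigoplus\fn_n$ is noetherian, hence finitely generated over $A$. So the $\fn_n$ define the $\fp$-adic topology.

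The image of an invariant ideal $\fb$ in $B/N^n$ descends to an ideal $\fb_n$ on $V(\cN^n)$. The ideals $\Gamma(\fb_n)\subseteq A/\fn_n$ form an inverse system with limit $\fb\cap\wh A$, and the transition maps are surjective by exactness. Thus $\fb\cap\wh A$ maps onto each $\Gamma(\fb_n)$. By Lemma \ref{basic}, the formulas \eqref{nagata} hold modulo each $\fn_n$. They hold in $\wh A$ because its ideals are closed.

\medskip
\noindent\emph{Step 2: Taylor expansion.}
Let $\fu$ be a closed point of $\Spec\wh B\smallsetminus V(J)$ and let $\fm=\fu\cap\wh A$. Since $\fu$ lies over $\cX^\circ$, we have $\pi\notin\fm$. Let $\fb\subseteq\fu$ be an invariant ideal and let $\fb_0$ be its preimage in $\wh B_0$. We claim that
\begin{equation}\label{taylor}
(\fb_0)_\fu\subseteq\fm(\wh B_0)_\fu.
\end{equation}

The domain $V=\wh B/\fu$ becomes a field after inverting an element of $J$, so it is semi-local of dimension at most one (\cite[$0_{\mathrm{IV}}$.16.3.3]{ega}). It is complete along $NV\ne0$, and $V/NV$ is of finite type over $A/\fp$. Hence $V$ is a complete local domain of dimension one whose residue field is finite over $A/\fp$. Put $V_0=\wh A/\fm\subseteq V$. If $\fp V=0$, then $V_0=A/\fp$. Otherwise, $V$ is finite over $V_0$ and $\dim V_0=1$.

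The diagonal point $\Spec V\to U\times_\cX U$ lifts to $\Spec B'$ over a finite \'etale extension of $V$. Normalizing a component of this extension, we obtain a complete discrete valuation ring $(W,\fm_W)$ which is a finite extension of $V$, and maps $u:\wh B\to W$ and $e:B'\to W$ with $e\circ s=e\circ t=u|_B$. Let $L=\Frac W$ and set
\[
C=W\otimes_AB_0,\qquad E=W\otimes_{u,B,s}B'.
\]
Let $\fd\subseteq C$ and $\fe\subseteq E$ be the kernels of the maps to $W$ defined by $u$ and $e$. The map $t$ induces $C\to E$, and $C_\fd\to E_\fe$ is flat. Indeed,
\[
\Spec L\times_{\cX^\circ}U^\circ\longrightarrow\Spec L\times_AU^\circ
\]
is a base change of the diagonal of the gerbe $\cX^\circ\to\Spec A[1/\pi]$. Consequently, the map of completed local rings
\begin{equation}\label{inj}
\varprojlim_n\,(C/\fd^n)\otimes_WL\longrightarrow\varprojlim_n\,(E/\fe^n)\otimes_WL
\end{equation}
is injective.

The rings $C/\fd^n$ and $E/\fe^n$ are finite over $W$, and $N_0$ is topologically nilpotent in them. So $B'\to E/\fe^n$ extends to $\wh B'$, and its composite with $s:\wh B\to\wh B'$ factors through $u$. It therefore kills $s(\fb)$, and by invariance it kills $t(\fb)$. Let $\wh C$ be the completion of $C$ along $\fm_WC+N_0C$. Then $\wh C/\fd^n\wh C=C/\fd^n$, so the source of \eqref{inj} is the completion of the noetherian local ring $\wh C_{\fd}$. It follows that $\fb_0$ maps to zero in $\wh C_\fd$.

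To deduce \eqref{taylor}, it remains to check that the local homomorphism $(\wh B_0/\fm\wh B_0)_\fu\to\wh C_\fd$ is flat, and hence injective. If $V_0=A/\fp$, then $\wh C$ is flat over $B_0/\fp B_0$, and by the local criterion it is flat over $\wh B_0/\fp\wh B_0$. Otherwise, $W$ is finite over $V_0$ and $\wh C=W\otimes_{V_0}\wh B_0/\fm\wh B_0$. This is flat over $\wh B_0/\fm\wh B_0$ at $\fd$, because $\fd$ lies over the generic point of $\Spec V_0$.

\medskip
\noindent\emph{Step 3: flatness over $\wh A$.}
Let $\fu$ and $\fm$ be as in Step 2. Let $\fq\subseteq\wh A$ be an ideal and let $c\in\wh A$ satisfy $(\fq:c)=\fm$. We claim that
\begin{equation}\label{colon}
(\fq\wh B:c)_\fu=\fm\wh B_\fu.
\end{equation}
Consider the invariant ideals $\fb=(\fq\wh B:c)\supseteq\fm\wh B$ and $\fb'=(\fm\wh B:\fb)$. It suffices to show that $\fb'\cap\wh A\not\subseteq\fm$. By \eqref{nagata}, $\fb\cap\wh A=\fm$.

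In case (a), we have $V(J)=V(\pi)$. Since $N\ne B$, this gives $\pi\in\fp$, so $\dim\wh A/\fm=1$. Suppose that a closed point $\fu'$ of $\Spec\wh B\smallsetminus V(J)$ contains $\fb+\fb'$. The prime $\fu'\cap\wh A$ contains $\fm$ but not $\pi$, so it equals $\fm$. Then \eqref{taylor} gives $\fb_{\fu'}=\fm\wh B_{\fu'}$, which contradicts $\fb'\subseteq\fu'$. Hence $\pi^r\in\fb+\fb'$ for some $r$. By \eqref{nagata}, $\pi^r\in\fm+\fb'\cap\wh A$, which suffices since $\pi\notin\fm$.

In case (b), $B/I^n$ is finitely generated over $A$. The ring $\wh B/I^n\wh B$ is a completion of the noetherian ring $(B/I^n)\otimes_A\wh A$, so it is flat over $\wh A$ after inverting $\pi$. It follows that $\fb[1/\pi]\subseteq(\fm\wh B+I^n\wh B)[1/\pi]$ for all $n$. Krull's intersection theorem in $(\wh B/\fm\wh B)[1/\pi]$ now gives $\pi^r\in\fb'+I\wh B$ for some $r$. By \eqref{nagata}, $\pi^r\in\fb'\cap\wh A$, which again suffices.

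\medskip
\noindent\emph{Step 4: conclusion.}
Let $O=(\wh B_0)_\fu$. Applying \eqref{taylor} to $\fb=0$ gives $\fa_\fu\subseteq\fm O$. Let $\fq\subset\fq'$ be $\fm$-primary ideals of $\wh A$ such that $(\fq'/\fq)_\fm$ has length one, and suppose that $\fa_\fu\subseteq\fq'O$. Choose $c\in\fq'\smallsetminus\fq$, so that $(\fq:c)=\fm$. Any $a\in\fa_\fu$ can be written as $a=q+cy$ with $q\in\fq O$ and $y\in O$. Since $a$ vanishes in $\wh B_\fu$, \eqref{colon} shows that $y\in\fm O+\fa_\fu=\fm O$. Hence $a\in\fq O$. By induction along composition series, $\fa_\fu\subseteq\fm^nO$ for all $n$, and so $\fa_\fu=0$.
\end{proof}

\begin{thm}\label{thm-noeth}
If $\phi:\cX\to Y$ is a good moduli space and $\cX$ is locally noetherian, then $\phi$ is of finite type.
\end{thm}

\begin{proof}
We may assume $Y=\Spec A$, so that $\cX$ and $A$ are noetherian. By noetherian induction and Lemma \ref{basic}(ii), we may assume that every closed substack other than $\cX$ is of finite type over $A$. Fix a presentation $U\to\cX$. If $\cX$ is not integral, we apply Lemma \ref{proper} to the pull-back to $U$ of the disjoint union of the reduced irreducible components of $\cX$.

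Suppose that $\cX$ is integral. By Proposition \ref{function-field}(ii), its function field is generated over $\Frac A$ by some $f=(f_1,\dots,f_n)$. In the notation of \ref{graph}, $\cX_f$ and $Y_f$ have the same function field. Any closed substack of $\cX_f$ other than $\cX_f$ is closed in $\cW\times\PP^n$ for a closed substack $\cW\ne\cX$, so it is of finite type over $A$. Thus Proposition \ref{core} applies over each affine open subscheme of $Y_f$. It shows that $\cX_f$ is of finite type over $Y_f$, hence over $A$. We conclude by applying Lemma \ref{proper} to $U\times_\cX\cX_f\to U$.
\end{proof}

\begin{remark}
In particular, $\cX\times_YY'$ is locally noetherian for every locally noetherian algebraic space $Y'$ over $Y$. No excellence or Nagata hypothesis on $Y$ is needed.
\end{remark}

\section{Examples}

\begin{example}\label{ex-neron}
Let $G$ be the identity component of the N\'eron model of an elliptic curve with multiplicative reduction over a discrete valuation ring $R$. Being quasi-projective, $G$ is covered by affine open subschemes which meet both fibers. These are smooth with geometrically integral fibers, so their coordinate rings are projective, hence free, over $R$ (\cite[I.3.3.1]{raynaud-gruson}). By Lemma \ref{BG}, $BG\to\Spec R$ is a good moduli space. The stabilizer of the closed point is a torus. However, every \'etale neighborhood of this point has non-affine generic stabilizers, so none is of the form $[\Spec B/\GL_n]$.
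\end{example}

\begin{example}\label{ex-pure}
If $\Spec B\to\cX$ is a presentation and $\Spec A$ is the good moduli space, then $A\to B$ is pure. Over a noetherian base this alone implies finite generation (\cite{hashimoto}), but in general it does not. Let $R$ be the ring of eventually constant sequences in a field, and let $\fc$ be the ideal of eventually zero sequences. Set $A=R+\fc R[x]\subseteq R[x]$. At each prime $\fp$ of $R$, the localization of $A$ is $R_\fp$ or $R_\fp[x]$, so the inclusion is faithfully flat. But $A$ is not finitely generated, because its part of degree one is $\fc$.
\end{example}

\begin{example}\label{ex-wild}
Let $R$ be a ring of characteristic $p$ with an element $a$ whose annihilator $\fc$ is not finitely generated. Let $\ZZ/p\ZZ$ act on $B=R[x,y]/(x,y)^2$ by $x\mapsto x+ay$ and $y\mapsto y$. The quotient stack is of finite presentation over $R$. Its coarse moduli space, which is an adequate moduli space, is the spectrum of $R\oplus\fc x\oplus Ry$. This ring is not finitely generated over $R$. Thus ``integral'' cannot be replaced by ``finite'' in Corollary \ref{cor-integral}.
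\end{example}

\section{Geometric invariant theory}

Let $R$ be any ring and let $G$ be a flat, separated group scheme of finite presentation over $R$. Following \cite[Section 12]{good}, we call $G$ \emph{linearly reductive} if $BG$ is cohomologically affine. The fibers of $G$ are not required to be affine.

\begin{cor}
Let a linearly reductive group scheme $G$ act on $\Spec B$, and let $M$ be an equivariant $B$-module.
\begin{enumerate}[\upshape(i)]
\item If $B$ is a finitely generated (resp.\ finitely presented) $R$-algebra, then so is $B^G$. If in addition $M$ is a finitely generated (resp.\ finitely presented) $B$-module, then $M^G$ is a finitely generated (resp.\ finitely presented) $B^G$-module.
\item If $B$ is noetherian, then $B$ is a finitely generated $B^G$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
The stack $\cX=[\Spec B/G]$ is affine over $BG$, so $\cX\to\Spec B^G$ is a good moduli space. Since $\Spec B\to\cX$ is faithfully flat and of finite presentation, each hypothesis on $B$ passes to $\cX$. Apply Theorems \ref{thm-base} and \ref{thm-noeth}.
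\end{proof}

\end{document}
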